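\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{df}{Definition}[section]
\newtheorem{lm}[df]{Lemma}
\newtheorem{Th}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\e}{\epsilon}
\renewcommand{\d}{{\rm d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Persistent irregularity of subsolutions\\ in discrete weak KAM theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $C^{1,1}$ regularity of critical subsolutions cannot always be improved by perturbing the cost. For each $k\geq 3$, we build a twist cost on the two--torus, of class $C^r$ for all $r<k$, no $C^k$--small perturbation of which has a $C^2$ critical subsolution. Among $C^\infty$ potentials, the existence of a $C^2$ critical subsolution is not prevalent. Similar results hold for Tonelli Hamiltonians on the three--torus.
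\end{abstract}

\section{Introduction}

We work on the torus $\T^n=\R^n/\Z^n$, $n\geq 2$, with its flat distance $\d(.,.)$. Given a locally semiconcave cost $c:\T^n\times\T^n\to\R$, let $\alpha(c)$ be the least number for which some function $u:\T^n\to\R$ satisfies
$$\forall (x,y)\in\T^n\times\T^n,\quad u(y)-u(x)\leq c(x,y)+\alpha(c).$$
Such functions are the critical subsolutions. There exist bi--infinite sequences along which all the critical subsolutions turn this inequality into an equality. Their points form a compact set, the Aubry set, see \cite{Za,BZ}.

Critical subsolutions of class $C^1$ were first built by Fathi and Siconolfi \cite{FS} for the Hamilton--Jacobi equation, and Bernard \cite{Be1} obtained $C^{1,1}$ ones. In the discrete setting, the existence of $C^{1,1}$ subsolutions is due to Zavidovique \cite{Za2}. Bernard and Zavidovique \cite{BZ} proved that they are dense, and that they can be taken smooth and strict outside of the Aubry set.

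One cannot do better in general: the pendulum has no $C^2$ critical subsolution at the cohomology class of its separatrix \cite{Be1} (see \cite{BJ} for a related example in ergodic optimization). An arbitrarily small perturbation removes this obstruction. It is therefore natural to hope that regular subsolutions exist for most systems.

This hope is tied to the conjecture of Ma\~n\'e \cite{Ma}, whose strong form predicts that the Aubry set is generically a hyperbolic periodic orbit. Such an Aubry set yields smooth subsolutions \cite{Be2}. Conversely, Figalli and Rifford \cite{FR1,FR2} showed that a sufficiently regular subsolution allows to close the Aubry set with a $C^2$--small potential. Du, Su and Thieullen \cite{DST} recently proved the conjecture in the $C^2$ topology, for flows and for twist maps. They deduced that every $C^k$ Tonelli Hamiltonian acquires a $C^k$ critical subsolution after the addition of a suitable $C^2$--small potential. We are going to see that finer perturbations may be of no help.

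We say that a cost is irregular if its Aubry set contains a point at which no critical subsolution has a Taylor expansion of order two. With $\omega=(1/3,0,\dots,0)$, we consider the costs
$$c_V(x,y)=\tfrac12\,\d(x+\omega,y)^2+V(x),$$
which generate the twist maps $(x,p)\mapsto\big(x+\omega+p+\nabla V(x),\,p+\nabla V(x)\big)$.

\begin{Th}\label{finite}
For each integer $k\geq 3$, there exist $\e>0$ and a potential $V$, of class $C^{k-1,\gamma}$ for all $\gamma<1$, such that the cost $c_V+h$ is irregular for each $h\in C^k(\T^n\times\T^n)$ with $\|h\|_{C^k}<\e$.
\end{Th}

The potential can be made smooth if the perturbations are taken in a compact family:

\begin{Th}\label{smooth}
There exists $\e>0$ with the following property. If $K$ is a compact subset of $C^\infty(\T^n\times\T^n)$ on which $\|h\|_{C^3}<\e$, then there exists $V\in C^\infty(\T^n)$ such that $c_V+h$ is irregular for each $h\in K$.
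\end{Th}

We recall from \cite{HSY} that a subset of a Fr\'echet space is shy if it is contained in a Borel set all of whose translates are null for some compactly supported probability measure. Its complement is then called prevalent. Since such a measure charges a compact set of arbitrarily small diameter, Theorem \ref{smooth} implies that \emph{the set of the potentials $V\in C^\infty(\T^n)$ for which $c_V$ has a $C^2$ critical subsolution is not prevalent.}

The construction also applies to the Hamilton--Jacobi equation:

\begin{Th}\label{flow}
Let $d\geq 3$.
\begin{itemize}
\item For each $k\geq 4$, there exists a Tonelli Hamiltonian $H$ of class $C^{k-2}$ on $T^*\T^d$ such that $H+W$ has no $C^2$ critical subsolution, for each $W$ in a neighborhood of $0$ in $C^k(\T^d)$.
\item There exists $\e>0$ such that, for each compact set $K\subset C^\infty(\T^d)$ on which $\|W\|_{C^3}<\e$, there exists a $C^\infty$ Tonelli Hamiltonian $H$ for which the same conclusion holds for each $W\in K$.
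\end{itemize}
\end{Th}

In the proofs, no calibrated sequence is periodic. In particular, the $C^2$ topology cannot be replaced by the $C^3$ topology in the theorem of \cite{DST} on $C^2$ generating functions. Let us also state what we do not prove. In Theorem \ref{finite} the cost is slightly less regular than its perturbations, and in Theorem \ref{smooth} it depends on $K$. We do not obtain an open set of irregular $C^\infty$ costs, and our results do not decide the conjecture of Ma\~n\'e for a $C^\infty$ Lagrangian.

The potential $V$ is a sum of nested cycles of wells, in the tradition of Bowen and Franks \cite{BF}. A perturbation moves the minimizing orbits by much more than the size of the deep wells, so that it should destroy such a structure. The main point is to design cycles along which the effects of all polynomial perturbations cancel. This is done in Theorem \ref{link}, which is close in spirit to the approximation results of Turaev \cite{Tu}, with the additional constraint that the orbits have to be minimizing. Each cycle also contains very narrow wells, as in the anti--integrable limit of Aubry and Abramovici \cite{AA}. They reproduce the shape of all the cycles, with almost no distortion, near one point of the Aubry set. We conclude by looking at the tangent directions of the Aubry set at this point, a point of view taken from \cite{Ar,CFR}.

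\section{Preliminaries}

We denote by $B(x,r)$ the closed balls of $\R^n$, and set $B=B(0,1)$ and $q(y,y')=\frac12|y'-y|^2$. We fix a smooth function $\chi:\R^n\to[0,1]$, equal to $1$ on $B(0,1/2)$ and supported in the interior of $B$.

A triple is a family indexed by $\Z/3\Z$, its indices will often be written as integers. A system is a triple $c=(c_i)$ of bounded functions on $B\times B$. A triple of functions on $B$ is viewed as a system which depends only on the first variable. A wall is a triple of bounded non--negative functions on $B$ which vanish on $B(0,1/2)$.

\begin{df}\rm
A sequence $(y_t)_{t\in\Z}$ in $B$ is calibrated for the system $c$ if there exist a triple $u$ of bounded functions and a number $\alpha$ such that
$$u_{t+1}(y')-u_t(y)\leq c_t(y,y')+\alpha$$
for all $t,y,y'$, with equality when $(y,y')=(y_t,y_{t+1})$.
\end{df}

Two remarks follow at once from the definition.
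\begin{itemize}
\item Each finite piece of a calibrated sequence minimizes $\sum c_t(y_t,y_{t+1})$ with fixed endpoints.
\item The calibrated sequences do not change if $c$ is multiplied by a positive number, or if terms $\phi_{i+1}(y')-\phi_i(y)+a_i$ are added to the $c_i$, with $\phi_i$ bounded and $a_i\in\R$.
\end{itemize}

For a system $h$, we denote by $[h]_\ell$ the supremum of the absolute values of the partial derivatives of order exactly $\ell$ of the $h_i$, and we set $\|h\|_k=\max_{1\leq\ell\leq k}[h]_\ell$. We say that $h$ is normalized if $h_i(0,\cdot)=0$ for each $i$. The normalization of $h$ is the system
$$h_i(y,y')-h_i(0,y')+h_{i-1}(0,y)-h_{i-1}(0,0).$$
It differs from $h$ by terms of the above form, and its seminorms $[\cdot]_\ell$, $\ell\geq1$, are at most three times those of $h$.

Given $k\geq3$, let $\mP$ be the space of normalized triples of polynomials of degree less than $k$, and let $m=3\dim\mP$. To a sequence $(x_t)$ in $B$ we associate the linear maps
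$$F_t:\mP\to\R^n,\qquad F_t(P)=\partial_2P_{t-1}(x_{t-1},x_t)+\partial_1P_t(x_t,x_{t+1}).$$
We denote by $e_1,\dots,e_n$ the standard basis, and set $\e_0=1/(200n)$.

\begin{lm}\label{cycle}
For each large enough multiple $T$ of $3$, there exists a $T$--periodic sequence $(x_t)$ in $B(0,2/5)$ with the following properties.
\begin{itemize}
\item[\rm(C1)] If $s\equiv t+1$ modulo $3$ but not modulo $T$, then $|x_s-x_t|>|x_{t+1}-x_t|$.
\item[\rm(C2)] For each $t$, the kernels of $F_t,F_{t+7},\dots,F_{t+7(m-1)}$ have trivial intersection.
\item[\rm(C3)] For each $e=\pm e_l$, some pair $(x_t,x_{t+1})$ with $t\equiv0$ modulo $3$ is $\e_0$--close to $(e,2e)/8$, and some pair with $t\equiv2$ is $\e_0$--close to $(3e,e)/8$.
\end{itemize}
\end{lm}

\begin{proof}
Let $\gamma$ be a smooth embedding of $\R/\Z$ in the unit sphere, with constant speed, which passes through the points $\pm e_l$. Set $x_t=R_t\gamma(t/T)$, where $R$ is the triple $(R_0,R_1,R_2)=(1/8,2/8,3/8)$. Then
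$$|x_s-x_t|^2=(R_s-R_t)^2+R_sR_t\,|\gamma(s/T)-\gamma(t/T)|^2.$$
In (C1), the distance from $s-t$ to $T\Z$ is at least $2$. Hence (C1) and (C3) hold for large $T$, and they persist if the points are slightly moved.

It is now enough to check that (C2) holds on a dense set. For a given $t$, it defines a Zariski open set, and we have to see that this set is not empty. If $P\neq0$, one of the three maps
$$(x,x',x'')\mapsto\partial_2P_{i-1}(x,x')+\partial_1P_i(x',x'')$$
is not identically zero. Otherwise $\partial_2P$ would not depend on the first variable, so it would vanish since $P$ is normalized, and $\partial_1P$ would vanish as well. For $T\geq7m$, the maps in (C2) involve disjoint sets of points, and any three consecutive ones cover all the residues modulo $3$. We can thus choose the points so that each group of three lowers the dimension of the common kernel, until it is trivial.
\end{proof}

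\section{One step of renormalization}\label{step}

In this section we fix $k\geq3$ and set $D=8k$. Given a sequence $(x_t)$, polynomials $W_a,\dots,W_b$ on $\R^n$ without constant or linear terms, and a system $h$, we consider the action
\begin{equation}\label{action}
\mS(\xi,h)=\sum_{t=a}^{b-1}\Big(q(\xi_t,\xi_{t+1})+h_t(x_t+\xi_t,x_{t+1}+\xi_{t+1})\Big)+\sum_{t=a}^bW_t(\xi_t).
\end{equation}
The variables $\xi_t$, $a<t<b$, are called interior. The next result, whose proof is postponed to the Appendix, says that the response of the minimal action to polynomial perturbations can be prescribed.

\begin{Th}\label{link}
There exists $N_0$, depending only on $n$ and $k$, with the following property. Let $(x_t)$ satisfy {\rm(C2)}, let $b-a\geq N_0$, and let $\Lambda$ be a linear map from $\mP$ to the polynomials on $\R^n\times\R^n$ of degree less than $D$ without constant term. Then there exist polynomials $W_t$ as above, of degree at most $D$, such that:
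\begin{itemize}
\item the Hessian of $\mS$ in the interior variables is positive definite at $(0,0)$;
\item the local minimum $G(y,z,P)$ of $\mS(\cdot,P)$ under the constraints $\xi_a=y$, $\xi_b=z$ satisfies
$$G(y,z,P)=G(0,0,P)-y\cdot z+\Lambda P(y,z)+O\big(|(y,z,P)|^{D+1}\big).$$
\end{itemize}
If the part of degree one of $\Lambda$ is fixed, then the quadratic parts of the $W_t$ can be fixed, and their other coefficients can be taken polynomial in $\Lambda$.
\end{Th}

We fix a large multiple $N\geq N_0$ of $3$, set $L=2N+1$ and $T=3L$, and take a sequence $(x_t)$ given by Lemma \ref{cycle}. For $i\in\Z$, we set
$$g_i=iL+1,\qquad s_i=g_i+N,$$
so that $g_i\equiv s_i\equiv i+1$ modulo $3$. We call gates the times $g_i$, and necks the times $s_i$ and $s_i+1$. All the choices below are made $3$--periodic in $i$.

Let $\lambda\in\,]0,1/2]$ and $\kappa=\lambda/(1-\lambda^2)$. The variables at the gates $g_i,g_{i+1}$ are denoted by $Y=(y,y')$, and those at the necks $s_i,s_i+1$ by $Z=(z,z')$. Our model is the quadratic form
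$$Q(Y,Z)=-y\cdot z-z\cdot z'-z'\cdot y'+\frac{|Z|^2}{2\lambda}+\frac{\kappa(1+\lambda)}2|Y|^2.$$
Its minimum in $Z$ is $\kappa\lambda\,q(Y)$, and it is reached at
$$Z_0(Y)=\kappa\,(y+\lambda y',\ y'+\lambda y).$$

\begin{lm}\label{split}
There exist linear maps $\Lambda_-$ and $\Lambda_+$ as in Theorem \ref{link}, bounded uniformly in $\lambda$, with parts of degree one independent of $\lambda$, such that the function
$$\Lambda_-P(y,z)+P_{s_i}(x_{s_i}+z,x_{s_i+1}+z')+\Lambda_+P(z',y')$$
is constant on the set $\{Z=Z_0(Y)\}$ for each $P\in\mP$.
\end{lm}

\begin{proof}
We expand the middle term in powers of $Z$. Its linear terms in $z$ and in $z'$ are cancelled by $\Lambda_-$ and $\Lambda_+$ respectively. At $Z=Z_0(Y)$, its terms of higher degree form a combination of the monomials $\lambda^{|\mu|+|\nu|}y^\mu y'^\nu$, $2\leq|\mu|+|\nu|<k$, whose coefficients are linear in $P$ and bounded in $\lambda$. On this set, $\lambda^2y'=(1-\lambda^2)z-\lambda y$. If $|\mu|\geq|\nu|$, the monomial is thus equal to
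$$\lambda^{|\mu|-|\nu|}\,y^\mu\big((1-\lambda^2)z-\lambda y\big)^\nu,$$
which is a polynomial in $(y,z)$ with bounded coefficients, and we cancel it by $\Lambda_-$. If $|\mu|<|\nu|$, we cancel it by $\Lambda_+$ in the symmetric way.
\end{proof}

We apply Theorem \ref{link} on $[g_i,s_i]$ with $\Lambda_-$, and on $[s_i+1,g_{i+1}]$ with $\Lambda_+$. To the resulting polynomials, we add $(\lambda^{-1}-1)|\xi|^2/2$ at the two necks and $\kappa(1+\lambda)|\xi|^2/2$ at the two gates. We obtain polynomials $W^i_t$, $g_i\leq t\leq g_{i+1}$, and we denote by $\mS_i$ the corresponding action (\ref{action}). Apart from the term $|Z|^2/(2\lambda)$, its coefficients are bounded uniformly in $\lambda$.

\begin{lm}\label{uniform}
There exists $C>0$ such that the following holds when $h$ is normalized and $\lambda$, $\rho$, $\|h\|_k$ are less than $1/C$. For $Y\in B(0,\rho)^2$, the action $\mS_i(\cdot,h)$ is strictly convex in the interior variables on a fixed ball centered at $0$, and has a critical point $\xi(Y)$ in this ball. This point and its neck component $Z(Y)$ satisfy
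\begin{equation}\label{position}
|\xi|\leq C(\rho+\|h\|_k),\quad |Z|\leq C\lambda(\rho+\|h\|_k),\quad \|\d Z-\lambda I\|\leq C\lambda(\lambda+\rho+\|h\|_k).
\end{equation}
The critical value is $\kappa\lambda\,q(Y)+f_i(Y)$, where, on $B(0,\rho)^2$,
\begin{equation}\label{value}
[f]_\ell\leq C\big(\rho^{D-\ell}+\|h\|_k^2+[h]_k\big),\qquad 1\leq\ell\leq k.
\end{equation}
This estimate also holds for $\ell=k+1$ if $C[h]_{k+1}$ is added to its right hand side.
\end{lm}

\begin{proof}
At the origin, the Hessian in the interior variables other than $Z$ is a fixed positive definite matrix. Because of the term $|Z|^2/(2\lambda)$, the whole interior Hessian is uniformly positive definite for small $\lambda$. This gives the convexity.

We multiply by $\lambda$ the critical point equations at the necks. The resulting system has bounded coefficients, and its linearization at the origin remains invertible at $\lambda=0$. The implicit function theorem thus applies with uniform constants. It gives a solution $\xi^h(Y)$, which is bounded in $C^{k-1}$ and satisfies the first estimate in (\ref{position}).

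Let $P\in\mP$ be the Taylor polynomial of $h$ at $0$, so that $|P|\leq C\|h\|_k$ and $\|h-P\|_k\leq C[h]_k$. The map $(Y,P)\mapsto\xi^P(Y)$ is smooth, with uniform bounds. The equations for $\xi^h$ are the equations for $\xi^P$, with a right hand side made of first derivatives of $h-P$ evaluated along $\xi^h$. Hence
$$\|\xi^h-\xi^P\|_{C^{k-1}}\leq C[h]_k,\qquad \|\xi^h-\xi^P\|_{C^k}\leq C\big([h]_k+[h]_{k+1}\big).$$
In the second inequality, we have used that the derivatives of highest order enter linearly in the chain rule. The differential of the critical value $G^h(Y)$ is $\partial_Y\mS_i$, evaluated at $\xi^h$, and this expression does not contain $1/\lambda$. Therefore $\d G^h-\d G^P$ satisfies the same two inequalities, and $\d G^P(Y)$ is smooth in $(Y,P)$ with uniform bounds.

Let us first eliminate the interior variables other than $Z$. By Theorem \ref{link}, $G^P(Y)$ is, up to a function of $P$, the critical value in $Z$ of
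$$Q(Y,Z)+\Lambda_-P(y,z)+P_{s_i}(x_{s_i}+z,x_{s_i+1}+z')+\Lambda_+P(z',y')+O\big(|(Y,Z,P)|^{D+1}\big).$$
At $P=0$, the critical point is $Z_0(Y)+O(|Y|^D)$ and the critical value is $\kappa\lambda\,q(Y)+O(|Y|^{D+1})$. By Lemma \ref{split}, the derivative of $G^P(Y)$ with respect to $P$ at $P=0$ is a constant plus $O(|Y|^D)$. These facts express the vanishing of Taylor coefficients. Together with the uniform bounds, they imply
$$[G^P-\kappa\lambda q]_\ell\leq C\big(\rho^{D-\ell}+|P|^2\big),\qquad 1\leq\ell\leq k+1,$$
and (\ref{value}) follows.

Finally, the equations at the necks give $Z/\lambda$ as an expression in $\xi^h$ and $\d h$ with bounded coefficients. As a function of $Y$, it is within $C\|h\|_k$, in the $C^1$ norm, of its value for $h=0$. The latter is uniformly smooth and tangent to $Z_0/\lambda$ at the origin. This proves the last two estimates in (\ref{position}).
\end{proof}

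We now turn the polynomials $W^i_t$ into a potential. Let $A\geq1$ be a constant, to be fixed below. For small $\rho$, we define $\lambda$ and $E$ by
$$\kappa\lambda=A\rho^{k-2},\qquad E=\kappa\lambda\rho^2=A\rho^k.$$
The well at time $t$ is the ball $B(x_t,r_t)$, where $r_t=\rho$ at the gates, $r_t=\lambda\sqrt\rho$ at the necks, and $r_t=\sqrt\rho$ at the other times. For small $\rho$, the wells lie in the interior of $B(0,1/2)$. By (C1), two wells whose times agree modulo $3$ but not modulo $T$ are then disjoint.

We set $W_t=W_t^i$ for $g_i<t<g_{i+1}$, $W_{g_i}=W^{i-1}_{g_i}+W^i_{g_i}$, $d_t=x_{t+1}-x_t$, and
$$\Omega_t(\xi)=-5-\tfrac12|d_t|^2+(d_t-d_{t-1})\cdot\xi+W_t(\xi).$$
These functions are chosen in such a way that
\begin{equation}\label{gauge}
q(x_t+\xi,x_{t+1}+\xi')+\Omega_t(\xi)=-5+q(\xi,\xi')+W_t(\xi)+d_t\cdot\xi'-d_{t-1}\cdot\xi.
\end{equation}
For small $\rho$, we have $-11/2\leq\Omega_t<0$ on $B(0,r_t)$. We define the smooth triple $w$ by
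$$w_i(x)=\sum_{0\leq t<T,\ t\equiv i}\chi\Big(\frac{x-x_t}{r_t}\Big)\,\Omega_t(x-x_t).$$
It satisfies
\begin{equation}\label{wnorm}
\|w\|_{C^\ell}\leq C_\ell\,\rho^{-k(\ell+1)}.
\end{equation}
If $v$ is a triple of functions supported in $B(0,1/2)$, we insert it in the wells of the gates by setting
$$(\iota v)_{i+1}(x)=E\,v_i\big((x-x_{g_i})/\rho\big).$$
The size of the perturbations will be measured by
$$\nu_k(h,\rho)=[h]_k+\rho^k\|h\|_k.$$

\begin{lm}\label{renorm}
There exist constants $A$, $C$ and $\bar\rho_k>0$ with the following property. Let $\rho\leq\bar\rho_k$, and let $h$ be normalized, with $\nu_k(h,\rho)\leq\rho^{2k}$. Then there exist a normalized system $h'$ and a triple of $C^1$ maps $\theta_i:B\times B\to B\times B$ such that:
\begin{enumerate}
\item $\nu_k(h',\rho/2)\leq2^{-8k}\big(\nu_k(h,\rho)+\rho^{7k}\big)\leq(\rho/2)^{2k}$.
\item $[h']_{k+1}\leq C\rho\big([h]_{k+1}+\nu_k(h,\rho)+\rho^{7k-1}\big)$. Moreover, for each $\ell\geq k$, $\|h'\|_\ell$ is bounded in terms of $\ell$, $\rho$ and $\|h\|_\ell$.
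\item $\|\d\theta_i-\lambda\rho I\|\leq\lambda\rho\cdot\rho^{1/3}$.
\item Let $v$ be a triple supported in $B(0,1/2)$ with $|v|\leq6$, let $U$ be a wall, and let $(y_t)$ be calibrated for $q+h+w+\iota v+U$. After a shift of the indices by a multiple of $3$, we have $|y_t-x_t|\leq r_t$ for all $t$. The sequence $\hat y_i=(y_{g_i}-x_{g_i})/\rho$ is calibrated for $q+h'+v+U'$, where $U'$ is a wall, and
$$(y_{s_i},y_{s_i+1})=\theta_i(\hat y_i,\hat y_{i+1}).$$
\end{enumerate}
\end{lm}

\begin{proof}
With the notations of Lemma \ref{uniform}, we let $h'$ be the normalization of the system $E^{-1}f_i(\rho Y)$, and we set
$$\theta_i(Y)=(x_{s_i},x_{s_i+1})+Z(\rho Y).$$
Writing $\nu=\nu_k(h,\rho)$, we have $\|h\|_k\leq\rho^{-k}\nu\leq\rho^k$, hence $\|h\|_k^2\leq\nu$. By (\ref{value}),
$$[h']_\ell\leq3CA^{-1}\big(\rho^{7k}+2\rho^{\ell-k}\nu\big),\qquad1\leq\ell\leq k,$$
where $C$ does not depend on $A$. We fix $A$ so large that the first point holds. From now on $\rho$ is small with respect to this choice, and in particular $E\leq1/12$. The second point follows from the case $\ell=k+1$ of (\ref{value}) and from the implicit function theorem. The third one follows from (\ref{position}), since $\lambda\leq\sqrt{A\rho}$.

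Let us prove the last point. We denote by $c$ the system, and by $(u,\alpha)$ a pair which calibrates $(y_t)$. The point $y_t$ minimizes $c_{t-1}(y_{t-1},\cdot)+c_t(\cdot,y_{t+1})$. The function $(w+\iota v+U)_t$ is non--negative outside of the wells whose time is congruent to $t$ modulo $3$, and it is at most $-5+6E$ at their centers. At these centers, the two terms $q$ add up to less than $2$. Since $h$ is small, $y_t$ belongs to one of these wells.

By (\ref{gauge}), we have $|c_t(y,y')+5|\leq\delta$ when $y$ and $y'$ belong to the wells of times $t$ and $t+1$, where $\delta\to0$ as $\rho\to0$. If $y'$ belongs instead to another well of time congruent to $t+1$ modulo $3$, then (C1) gives $c_t(y,y')+5\geq\delta_0$, where $\delta_0>0$ is independent of $\rho$. Summing the inequalities along $(x_t)$ gives $\alpha\geq5-\delta$. Summing the equalities along $(y_t)$ gives $\alpha\leq5+\delta$, because $u$ is bounded. One can go from any point of a well to any point of another well in at most $T$ steps through consecutive wells. Hence
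$$c_t(y_t,y_{t+1})+\alpha=u_{t+1}(y_{t+1})-u_t(y_t)\leq2T\delta<\delta_0-\delta.$$
The sequence $(y_t)$ therefore visits the wells in order, which is the first claim.

Consider now a chain $x_t+\xi_t$, $g_i\leq t\leq g_{i+1}$, with $|\xi_t|\leq r_t$, $\xi_{g_i}=\rho y$ and $\xi_{g_{i+1}}=\rho y'$. We set
$$U'_i(y)=-E^{-1}\big(1-\chi(y)\big)\Omega_{g_i}(\rho y),\qquad\phi_i(y)=d_{g_i-1}\cdot\rho y-W^{i-1}_{g_i}(\rho y).$$
The triple $U'$ is a wall. From (\ref{gauge}) and $\Omega_t<0$, we get
$$\sum_{t=g_i}^{g_{i+1}-1}c_t(x_t+\xi_t,x_{t+1}+\xi_{t+1})\geq\mS_i(\xi,h)+E(v_i+U'_i)(y)+\phi_{i+1}(y')-\phi_i(y)-5L,$$
with equality if $|\xi_t|\leq r_t/2$ at all interior times. By (\ref{position}), the unique minimizer of $\mS_i$ satisfies this condition. It is thus the unique minimizer of the left hand side among these chains. Since $(y_t)$ is minimizing, we obtain the relation with $\theta_i$. Moreover, the minimum of the left hand side is
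$$E\,\big(q+v_i+U_i'\big)(y,y')+f_i(\rho y,\rho y')+\phi_{i+1}(y')-\phi_i(y)-5L.$$
The sequence $(\hat y_i)$ is calibrated for this system by the functions $u_{i+1}(x_{g_i}+\rho\,\cdot)$ and the number $L\alpha$. It is therefore calibrated for $q+h'+v+U'$.
\end{proof}

\section{The iteration}\label{iteration}

We set $\rho_j=2^{-j}\rho_0$ and $\sigma_j=\rho_0\cdots\rho_{j-1}$, where $\rho_0$ is small enough for
$$2\sqrt{\rho_0}\leq\e_0,\qquad\prod_{j\geq0}\big(1+\rho_j^{1/3}\big)\leq1+\e_0.$$
Note that $\sigma_j$ decreases faster than any geometric sequence. Let $k_j\geq3$ be integers such that $\rho_j\leq\bar\rho_{k_j}$. We denote by $w^j$, $\iota_j$, $E_j$, $\lambda_j$ the objects associated in Section \ref{step} to $k_j$ and $\rho_j$, and we define
$$V^j=w^j+\iota_jw^{j+1}+\iota_j\iota_{j+1}w^{j+2}+\cdots.$$
These triples are supported in $B(0,1/2)$, and they satisfy $|V^j|\leq6$ and $V^j=w^j+\iota_jV^{j+1}$. The terms $\bar w^j=\iota_0\cdots\iota_{j-1}w^j$ of $V^0$ satisfy
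\begin{equation}\label{terms}
\|\bar w^j\|_{C^\ell}\leq E_0\cdots E_{j-1}\,\sigma_j^{-\ell}\,\|w^j\|_{C^\ell}.
\end{equation}
We say that a normalized system $h^0$ is admissible if Lemma \ref{renorm} can be iterated from it, that is if the successive systems $h^{j+1}=(h^j)'$ all satisfy $\nu_{k_j}(h^j,\rho_j)\leq\rho_j^{2k_j}$.

\begin{lm}\label{notangent}
Assume that $V^0$ is $C^2$ and that $h^0$ is admissible. Let $(y_t)$ be calibrated for $q+h^0+V^0+U$, where $U$ is a wall. Then $(y_t)$ takes infinitely many values, and the closure of $\{y_{3t},\,t\in\Z\}$ contains a point $a$ such that, for each pair $(u,\alpha)$ which calibrates $(y_t)$, the function $u_0$ has no Taylor expansion of order two at $a$.
\end{lm}

\begin{proof}
Lemma \ref{renorm} gives, for each $j$, a sequence $(y^j_t)$ which is calibrated for $q+h^j+V^j$ plus a wall, and maps $\theta^j_i$. The sets
$$\mC^j_i=\big\{(y^j_t,y^j_{t+1}):\ t\equiv i\ \mathrm{mod}\ 3\big\}$$
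are not affected by the shifts of indices, and $\theta^j_i(\mC^{j+1}_i)\subset\mC^j_{i+1}$. The map
$$\Theta_j=\theta^0_{-1}\circ\theta^1_{-2}\circ\cdots\circ\theta^{j-1}_{-j}$$
thus sends $\mC^j_{-j}$ into $\mC^0_0$. It satisfies $\|\d\Theta_j-\delta_jI\|\leq\e_0\delta_j$, where $\delta_j=\lambda_0\cdots\lambda_{j-1}\sigma_j$. The compact sets $\Theta_j(B\times B)$ are nested and have diameter $O(\delta_j)$. Let $(a,a')$ be their common point.

Let $j\equiv0$ modulo $3$ and $1\leq l\leq n$. By (C3), the set $\mC^j_0$ contains points $2\e_0$--close to $\pm(e_l,2e_l)/8$. Hence $\mC^0_0$ contains two points, within $O(\delta_j)$ of $(a,a')$, whose difference multiplied by $4/\delta_j$ is $20\e_0$--close to $(e_l,2e_l)$. For $j\equiv1$, the same holds with $(3e_l,e_l)$. In particular, $\mC^0_0$ is infinite.

We claim that there is no matrix $S$ such that
\begin{equation}\label{tangent}
y'-a'=S(y-a)+o\big(|y-a|+|y'-a'|\big),\qquad(y,y')\in\mC^0_0.
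\end{equation}
Indeed, the limit points of the rescaled differences would belong to the graph of $S$. This would give
$$S(I+R_1)=2I+R_2,\qquad S(3I+R_3)=I+R_4,$$
with matrices $R_i$ of norm at most $20\sqrt n\,\e_0\leq1/10$. The first equality implies $\|S\|>1$, and the second one implies $\|S\|<1$.

Assume finally that $u_0(y)=\pi(y)+o(|y-a|^2)$, with $\pi$ a polynomial of degree two. The cost $c_0=q+h^0_0+V^0_0+U_0$ is $C^2$ near $(a,a')$. For $(y,y')\in\mC^0_0$ near this point, we set $p=-\partial_1c_0(y,y')$. For $z$ near $a$, we have
$$u_0(z)\geq u_0(y)+c_0(y,y')-c_0(z,y')\geq u_0(y)+p\cdot(z-y)-C|z-y|^2.$$
If $y=a$, this gives $p=\nabla\pi(a)$. Otherwise, we take $z-y$ of length $\tau|y-a|$ in the direction of $p-\nabla\pi(y)$, and get
$$|p-\nabla\pi(y)|\leq\big(C'\tau+o(1)/\tau\big)|y-a|$$
for each $\tau\in\,]0,1[$. Hence $\partial_1c_0(y,y')+\nabla\pi(y)=o(|y-a|)$ on $\mC^0_0$. Since $\partial_{12}c_0$ is close to $-I$, this implies a relation of the form (\ref{tangent}), a contradiction.
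\end{proof}

\section{Proof of Theorems \ref{finite} and \ref{smooth}}

We first transplant the construction to the torus. We set $r=1/100$ and use the charts $\psi_i(y)=i\omega+ry$, $y\in B$. The potential $V$ is equal to $n$ outside of their images, and is given inside by
$$V\circ\psi_i=r^2V^0_i+n(1-\chi).$$
Given $h$ on $\T^n\times\T^n$, we let $h^0$ be the normalization of the system $r^{-2}h\circ(\psi_i\times\psi_{i+1})$.

\begin{lm}\label{torus}
If $V^0$ is $C^2$, $|h|\leq r^2$ and $h^0$ is admissible, then $c=c_V+h$ is irregular.
\end{lm}

\begin{proof}
Let $(z_t)$ be a bi--infinite sequence along which all the critical subsolutions give equalities. The point $z_t$ minimizes $c(z_{t-1},\cdot)+c(\cdot,z_{t+1})$. Since $\frac12\d^2\leq n/8$, a comparison with the point $0$ shows that $z_t$ belongs to one of the balls $\psi_i(B)$.

We have $c\geq-7r^2$ and $c(i\omega,(i+1)\omega)\leq7r^2$, hence $|\alpha(c)|\leq7r^2$. Let $z\in\psi_i(B)$ and $z'\in\psi_{i'}(B)$, with $i'\not\equiv i+1$. We join $z$ to $z'$ in two or three steps through the centers of the intermediate balls. For each critical subsolution $u$, this gives
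$$u(z')-u(z)\leq V(z)+40r^2<V(z)+\tfrac12(1/3-2r)^2-8r^2\leq c(z,z')+\alpha(c).$$
After a shift of the indices, we thus have $z_t=\psi_t(y_t)$ with $y_t\in B$. Up to normalization, the system $r^{-2}c\circ(\psi_i\times\psi_{i+1})$ is $q+h^0+V^0$ plus a wall. Each critical subsolution, rescaled and modified by the $C^2$ functions which come from the normalization, calibrates $(y_t)$ for this system. Lemma \ref{notangent} applies, and the point $\psi_0(a)$ belongs to the Aubry set, which is closed.
\end{proof}

\noindent\textsc{Proof of Theorem \ref{finite}.}
We take $k_j=k$ for all $j$, and $\rho_0\leq\bar\rho_k$. If $\|h\|_{C^k}$ is small enough, then $\nu_k(h^0,\rho_0)\leq\rho_0^{2k}$, and $h^0$ is admissible by the first point of Lemma \ref{renorm}. By (\ref{wnorm}) and (\ref{terms}),
\begin{equation}\label{finitenorm}
\|\bar w^j\|_{C^\ell}\leq C^{j+1}\sigma_j^{k-\ell},\qquad\ell\leq k+1.
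\end{equation}
By interpolation, the $C^{k-1,\gamma}$ norm of $\bar w^j$ is $O(C^j\sigma_j^{1-\gamma})$, which is summable. The potential $V$ has the required regularity, and we conclude by Lemma \ref{torus}.
\qed

\medskip
\noindent\textsc{Proof of Theorem \ref{smooth}.}
We keep the numbers $\rho_0$ and $\e$ just obtained for $k=3$. We take $k_j=k$ for $j_k\leq j<j_{k+1}$, and we choose the times $0=j_3<j_4<\cdots$ inductively in such a way that:
\begin{itemize}
\item $\rho_{j_k}\leq\bar\rho_k$, and $\nu_k(h^{j_k},\rho_{j_k})\leq\rho_{j_k}^{2k}$ for each $h\in K$;
\item for some constant $C_0\geq1$ independent of $K$,
\begin{equation}\label{smoothnorm}
\|\bar w^j\|_{C^\ell}\leq C_0\,\sigma_j^{k_j-\ell-2},\qquad\ell\leq k_j+2.
\end{equation}
\end{itemize}
The first condition implies that $h^0$ is admissible for each $h\in K$, and the second one implies that $V$ is smooth. Lemma \ref{torus} then ends the proof.

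For $k=3$, the first condition holds by the choice of $\e$. As long as $k_j=3$, the second one follows from (\ref{wnorm}) and (\ref{terms}), and this defines $C_0$.

Assume that $j_k$ has been chosen, and let us provisionally keep $k_j=k$ for all $j\geq j_k$. The first point of Lemma \ref{renorm} gives $\nu_k(h^j,\rho_j)=O(\rho_j^{7k})$. By the second point, $[h^{j_k}]_{k+1}$ is bounded in terms of $\|h^0\|_{k+1}$, and then $[h^j]_{k+1}=O(\rho_j^{7k-1})$. Hence
$$\nu_{k+1}(h^j,\rho_j)=O\big(\rho_j^{7k-1}\big)$$
uniformly on $K$. Since $7k-1>2k+2$, the first condition holds for each large enough $j_{k+1}$.

By (\ref{wnorm}) and (\ref{terms}), the estimate (\ref{smoothnorm}) holds at a time $j$ where $k_j=k+1$ provided that
$$X_j:=C\,E_0\cdots E_{j-1}\,\sigma_j^{1-k}\rho_j^{-(k+1)(k+4)}\leq1,$$
where $C$ depends on $k$. We have $X_{j+1}/X_j=O(\rho_j)$, whether $k_j$ is equal to $k$ or to $k+1$. It is thus enough, again, to take $j_{k+1}$ large.
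\qed

\medskip
Note for later use that the choice of $j_{k+1}$ involves the perturbations only through a bound on $\|h^0\|_{k+1}$.

\section{Proof of Theorem \ref{flow}}

We set $n=d-1$ and identify $\T^d$ with $\R/3\Z\times\T^n$. We first replace the discrete potential by short pulses in a time--periodic Lagrangian.

Here we use the single chart $\psi(y)=ry$. We define functions on $\T^n$ by
$$V_{i,0}=n+(r^2w^0_i-n\chi)\circ\psi^{-1},\qquad V_{i,j}=r^2\,\bar w^j_i\circ\psi^{-1}\quad(j\geq1),\qquad V_i=\sum_jV_{i,j},$$
and we set $b_{\ell,j}=\max_i\|V_{i,j}\|_{C^\ell}$. Let $\varphi\geq0$ be a smooth function of integral $1$ supported in $]0,1[$. Given numbers $\tau_j\in\,]0,1[$, we set
$$\mV(t,x)=\sum_j\tau_j^{-1}\varphi\big((t-i)/\tau_j\big)\,V_{i,j}(x),\qquad t\in[i,i+1].$$
For a function $W(t,x)$, let $A_i(x,x')$ be the minimal action of the Lagrangian $\frac12|v|^2+\mV+W$, lifted to $\R^n$, between the times $i$ and $i+1$. We define $h_i$ by
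$$A_i(x,x')=q(x,x')+V_i(x)+h_i(x,x').$$
For $|W|\leq1$, the difference $A_i-q$ is bounded independently of the $\tau_j$. The minimizers on the torus thus lift to pairs with $|x'-x|\leq R$, for a fixed $R$. We only consider such pairs, and we set
$$\Sigma_\ell=\|W\|_{C^\ell}+\sum_jb_{\ell+1,j}\Big(\tau_j+\sum_{j'}b_{\ell,j'}\min(\tau_j,\tau_{j'})\Big).$$

\begin{lm}\label{pulses}
Assume that $\mV$ is $C^2$ and that $\Sigma_2$ is small enough. Then, for $\ell\geq2$, we have $\|\d h_i\|_{C^{\ell-1}}\leq C\Sigma_\ell$, where $C$ depends only on $n$, $\ell$ and an upper bound for $\Sigma_\ell$.
\end{lm}

\begin{proof}
We take $i=0$ and write $\mU=\mV+W$. A minimizer satisfies
$$\gamma(t)=x+t(x'-x)-\int_0^1\min(s,t)\big(1-\max(s,t)\big)\nabla\mU\big(s,\gamma(s)\big)\,\d s.$$
We have $\int_0^1s\|\mU(s,\cdot)\|_{C^\ell}\,\d s\leq\Sigma_\ell$. The right hand side is thus a contraction in $\gamma$, of class $C^{\ell-1}$. The minimizer is unique, and it depends on $(x,x')$ with bounded derivatives up to order $\ell-1$. The equation then gives
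$$\|\gamma(t)-x\|_{C^{\ell-1}}\leq C\Big(t+\sum_{j'}b_{\ell,j'}\min(t,\tau_{j'})\Big).$$
From $\partial_1A_0=-\dot\gamma(0)$ and $\partial_2A_0=\dot\gamma(1)$, we obtain
\begin{align*}
\partial_2h_0&=\int_0^1s\,\nabla\mU\big(s,\gamma(s)\big)\,\d s,\\
\partial_1h_0+\partial_2h_0&=\int_0^1\nabla W\big(s,\gamma(s)\big)\,\d s+\sum_j\int_0^{\tau_j}\frac{\varphi(s/\tau_j)}{\tau_j}\Big(\nabla V_{0,j}\big(\gamma(s)\big)-\nabla V_{0,j}(x)\Big)\d s.
\end{align*}
The $C^{\ell-1}$ norm of the last difference is at most $Cb_{\ell+1,j}\|\gamma(s)-x\|_{C^{\ell-1}}$, and the estimate follows.
\end{proof}

For the first part of the theorem, we use the construction of Theorem \ref{finite} and take $\tau_j=\tau\sigma_j^{1+1/k}$. By (\ref{finitenorm}), the $C^{k-2}$ norm of the $j$--th term of $\mV$ is at most $C^{j+1}\tau^{1-k}\sigma_j^{1/k}$, so that $\mV$ is $C^{k-2}$. Since
$$\min(\tau_j,\tau_{j'})\leq\tau\,\sigma_j^{1+1/(2k)}\sigma_{j'}^{1/(2k)},$$
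we also have $\Sigma_k\leq\|W\|_{C^k}+C\tau$. For small $\tau$ and $\|W\|_{C^k}$, the normalization $h^0$ of the system $r^{-2}h_i\circ(\psi\times\psi)$ is thus admissible.

For the second part, we use the construction of Theorem \ref{smooth} and take $\tau_j=\tau\sigma_j^{10}$. The function $\mV$ is smooth by (\ref{smoothnorm}), and
$$\Sigma_\ell\leq\|W\|_{C^\ell}+\tau(\beta_\ell+\beta_\ell^2),\qquad\text{where}\quad\beta_\ell=\sum_jb_{\ell+1,j}\,\sigma_j^5.$$
By (\ref{smoothnorm}), $\beta_3$ is bounded independently of the times $j_k$, which allows to fix $\tau$ and $\e$. In the same way, the terms of $\beta_{k+1}$ with $j\geq j_k$ are at most $C\sigma_j$. Once $j_k$ is chosen, Lemma \ref{pulses} therefore bounds $\|h^0\|_{k+1}$, for $W$ in a given compact set, independently of the later choices. The induction of the previous section can be carried out, and $h^0$ is admissible for all these $W$.

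In both cases, the minimal action on the torus between the times $i$ and $i+1$ is uniformly close to $\frac12\d^2+V_i$, up to a constant. Consider a bi--infinite curve which is calibrated by all the critical subsolutions of the time--periodic equation
\begin{equation}\label{HJ}
\partial_tu+\tfrac12|\partial_xu|^2=\mV+W+\alpha,
\end{equation}
see \cite{Be3}. As in Lemma \ref{torus}, its positions at integer times belong to $\psi(B)$, where the minimal action on the torus is $A_i$. Lemma \ref{notangent} then shows that (\ref{HJ}) has no $C^2$ critical subsolution.

It remains to pass to an autonomous Hamiltonian. We add a constant to $\mV$ so that the critical value of (\ref{HJ}) is $0$ when $W=0$, and we set
$$H(t,x,e,p)=\Phi\big(e-\mV(t,x),p\big),\qquad\Phi(e,p)=\exp\big(e+\tfrac12|p|^2\big)+\Psi(e,p),$$
where $\Psi\geq0$ is smooth, convex, superlinear, and vanishes on a large ball. This is a Tonelli Hamiltonian with the regularity of $\mV$.

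Let $W$ be small. By continuity and monotonicity of the critical value, there exists a number $a$, with $|a-1|\leq\|W\|_{C^0}$, such that the critical value of (\ref{HJ}) is $0$ for the perturbation $W'=\log(a-W)$. The function $W'$ is small with $W$. When $W$ ranges in $K$, it ranges in a compact set determined by $K$, to which we apply the above construction. The weak KAM solutions of $\partial_tu+\frac12|\partial_xu|^2=\mV+W'$ are Lipschitz, uniformly in $W$. If the ball is large enough, they are viscosity solutions of $H+W=a$, hence $a$ is the critical value of $H+W$. Since $\Psi\geq0$, a $C^2$ critical subsolution for $H+W$ would satisfy
$$\partial_tu+\tfrac12|\partial_xu|^2\leq\mV+W',$$
which we have just excluded.
\qed

\appendix

\section{Proof of Theorem \ref{link}}

We shift the indices so that the interval is $[0,N]$, and we will use the letters $a$ and $b$ for two intermediate times. Up to a linear term in $P$, the Taylor expansion of $\mS(\xi,P)$ starts with
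$$\sum_{t=0}^N\tfrac12K_t\xi_t\cdot\xi_t-\sum_{t=0}^{N-1}\xi_t\cdot\xi_{t+1}+\sum_{t=0}^NF_t(P)\cdot\xi_t.$$
The symmetric matrices $K_t$ can be chosen freely, and only one of the two terms of $F_t$ is kept at $t=0$ and at $t=N$. The linearized critical point equations are
\begin{equation}\label{jacobi}
\xi_{t+1}+\xi_{t-1}=K_t\xi_t+F_t(P),\qquad0<t<N.
\end{equation}
We choose $0<a<b<N$ such that $a$, $b-a$ and $N-b$ are larger than some constants which depend only on $n$ and $k$. These constants will appear in the proof, and they determine $N_0$.

A solution $(\xi,P)$ of (\ref{jacobi}) is determined by the point $(\xi_a,\xi_{a+1},P)$ of the space $\mE=\R^n\times\R^n\times\mP$. Let $\Pi_t:\mE\to\R^n$ be the linear map which gives $\xi_t$.

\begin{lm}\label{span}
There exist matrices $K_t$, $a<t<b$, arbitrarily close to $2I$, such that, for each $\ell\leq D$, the powers $(\eta\cdot\Pi_t)^\ell$, with $\eta\in\R^n$ and $a<t\leq b$, span the homogeneous polynomials of degree $\ell$ on $\mE$.
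\end{lm}

\begin{proof}
It is enough to treat $\ell=D$, since the lower degrees follow by differentiation. The condition is Zariski open in the $K_t$, hence it is also enough to satisfy it with arbitrary symmetric matrices.

Assume that the $K_t$ have been chosen for $a<t\leq a'$, and set $b'=a'+7m+2$. Take any non--zero vectors $\eta_{a'},\dots,\eta_{b'-1}$, and set $\eta_{b'}=0$. There exist symmetric matrices $K_t$, $a'<t<b'$, such that $K_t\eta_t=\eta_{t-1}+\eta_{t+1}$. Multiplying (\ref{jacobi}) by $\eta_t$ and summing, we get
$$\eta_{b'-1}\cdot\Pi_{b'}=\eta_{a'}\cdot\Pi_{a'+1}-\eta_{a'+1}\cdot\Pi_{a'}+\sum_{a'<t<b'}\eta_t\cdot F_t.$$
The maps $\Pi_{a'}$, $\Pi_{a'+1}$ and $P$ are coordinates on $\mE$. By (C2), the right hand side thus describes a dense subset of $\mE^*$ when the $\eta_t$ vary. The $D$--th powers of a dense set of linear forms span all the homogeneous polynomials of degree $D$. We can therefore enlarge the span obtained so far, unless it is already full. A bounded number of such steps gives the result.
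\end{proof}

We fix these matrices, and we now choose the other ones.

\begin{lm}\label{quadratic}
The remaining $K_t$ can be chosen in such a way that the interior Hessian is positive definite, and that the quadratic part of $G(y,z,P)-G(0,0,P)$ is $-y\cdot z+\Lambda^1P(y,z)$, where $\Lambda^1$ is the part of degree one of $\Lambda$.
\end{lm}

\begin{proof}
We use the classical transformation of Jacobi. We call frame a sequence of matrices $X_0=I,X_1,\dots,X_N$ such that each $M_t=X_{t+1}X_t^{-1}$ is symmetric positive definite. A frame defines the matrices
$$K_0=M_0,\qquad K_t=M_t+M_{t-1}^{-1}\quad(0<t<N),\qquad K_N=M_{N-1}^{-1}.$$
In the variables $\zeta_t=X_t^{-1}\xi_t$, the quadratic part of $\mS(\cdot,0)$ is
$$\sum_{t=0}^{N-1}\tfrac12J_t(\zeta_{t+1}-\zeta_t)\cdot(\zeta_{t+1}-\zeta_t),\qquad J_t=X_t^{\top}M_tX_t.$$
It is positive definite in the interior variables. Let $\Gamma_t=\sum_{s<t}J_s^{-1}$, and assume that $X_N=\Gamma_N^{-1}$. The minimizer with endpoints $\xi_0=y$ and $\xi_N=z$ is then
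\begin{equation}\label{zeta}
\zeta_t=y+\Gamma_t\big(z-\Gamma_N^{-1}y\big),
\end{equation}
and the minimum is $\frac12\Gamma_N^{-1}y\cdot y-y\cdot z+\frac12\Gamma_Nz\cdot z$. The first and the last of these terms can be removed by modifying $K_0$ and $K_N$. It remains to find such a frame for which the mixed term
\begin{equation}\label{mixed}
\sum_{t=0}^NX_t^{\top}F_t(P)\cdot\zeta_t
\end{equation}
is equal to $\Lambda^1P(y,z)$.

We set $X_a=M_a=I$ and $M_t=K_t-M_{t-1}^{-1}$ for $a<t<b$. These matrices are positive definite if the $K_t$ of Lemma \ref{span} are close enough to $2I$. This defines $X_a,\dots,X_b$. We call blocks the two intervals $0<t<a$ and $b<t<N$.

We claim that the frame can be continued to the blocks, with $X_{N-1}=I$, in such a way that in each block the maps $v_t=X_t^{\top}F_t$ generate $\mathrm{Hom}(\mP,\R^n)$ as a convex cone. Consider a progression of times as in (C2). For each $\phi\in\mP^*$, there exist vectors $\eta_t$ such that $\sum\eta_t\cdot F_t=\phi$ along this progression. The matrices $X_t=\eta_te_l^{\top}$ then give $\sum v_t=\phi\,e_l$. Since $n\geq2$, they are singular, hence they are limits of matrices with positive determinant. Using $2n\dim\mP$ progressions, one after the other, we thus obtain sums which are arbitrarily close to the elements of a basis and to their opposites. Such sums generate the whole space as a convex cone. We take all these times at distance at least $7$ from each other and from $0$, $a$, $b$ and $N-1$. The gaps can be filled because, by a theorem of Ballantine \cite{Ba}, each real square matrix with positive determinant is a product of six symmetric positive definite matrices. This proves the claim.

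As a consequence, there exist numbers $\beta_t>0$ such that $\sum\beta_tv_t=0$ in each block. In the blocks, we now multiply $X_t$ by $\beta_tR+\mu_t$, where $R$ is large and the real parameters $\mu=(\mu_t)$ stay in a bounded set. We keep the notation $v_t$ for the maps before this multiplication. We then have $X_{N-1}=\gamma I$ with $\gamma>1$, and we set $X_N=(1-1/\gamma)\Gamma_{N-1}^{-1}$. This is a frame, and
$$\Gamma_N=\Gamma_{N-1}+\gamma^{-1}X_N^{-1}=X_N^{-1}.$$

When $R\to\infty$, the matrices $\Gamma_t$ converge to $0$ in the first block, and to the positive definite matrix $\Gamma=\sum_{a\leq s<b}J_s^{-1}$ in the second block and at $t=N$. Inside of each block they vary by $O(R^{-2})$, hence the contribution of the terms $\beta_tR$ to (\ref{mixed}) is $O(R^{-1})$. In view of (\ref{zeta}), the expression (\ref{mixed}) converges, locally uniformly in $\mu$, to
$$\Lambda_0P(y,z)+\sum_{0<t<a}\mu_t\,v_t(P)\cdot y+\sum_{b<t<N}\mu_t\,v_t(P)\cdot\Gamma z,$$
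where $\Lambda_0$ does not depend on $\mu$. This limit is an affine map of $\mu$ onto the space of bilinear forms on $\mP\times\R^{2n}$. We restrict $\mu$ to a subspace on which this map is bijective. By Brouwer's theorem, (\ref{mixed}) takes the value $\Lambda^1$ when $R$ is large enough.
\end{proof}

\noindent\textsc{Proof of Theorem \ref{link}.}
Lemma \ref{quadratic} provides the quadratic parts of the $W_t$, which depend on $\Lambda$ only through $\Lambda^1$. Since the interior Hessian is non--degenerate, $(y,z,P)$ are linear coordinates on $\mE$. In these coordinates, the linear part of the minimizer $\xi_t(y,z,P)$ is $\Pi_t$, whatever the terms of higher degree of the $W_t$.

Let us add to the $W_t$, $a<t\leq b$, homogeneous polynomials $Q_t$ of degree $\ell\geq3$. The Taylor expansion of $G$ is unchanged in degrees less than $\ell$, and its part of degree $\ell$ is increased by $\sum Q_t\circ\Pi_t$. By Lemma \ref{span}, this part can be given any value. We do so for $\ell=3,\dots,D$ successively, each time with a fixed linear right inverse. The Taylor coefficients of $G$ are polynomials in the coefficients of the $Q_t$, hence the latter depend polynomially on $\Lambda$.
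\qed

\end{document}
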